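# Rainbow Ramsey theorems without GCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Cummings and Smyth (for regular κ) and Zhang (for singular κ) proved that κ⁺ →^poly (α)²_{<κ‑bdd} for all α < cf(κ)⁺, assuming κ^{<cf κ} = κ. We study what remains true without that assumption. For regular κ we prove the relation in ZFC for every α < κ. For singular κ we obtain a ZFC theorem, and we also derive Zhang's full conclusion from a strictly weaker hypothesis. The relation can fail at α = cf(κ), so some hypothesis is necessary there. Finally, ℵ_ω →^poly (ℵ_ω)²_{ℵ_n‑bdd} is a theorem of ZFC.

## 1. Introduction

A colouring c of [χ]² is *<κ-bounded* if each colour is used fewer than κ times. It is *θ-bounded* if each colour is used at most θ times. A set X is *rainbow* if c is injective on [X]². The relation χ →^poly (α)²_{<κ‑bdd} says that every <κ-bounded colouring of [χ]² has a rainbow set of order type α. We write

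> Rb(κ, α) for κ⁺ →^poly (α)²_{<κ‑bdd}.

### Previously known results

- If κ = κ^{<κ}, then Rb(κ, α) holds for all α < κ⁺ (Abraham, Cummings and Smyth [2]; see also [1]).
- If κ is singular, λ = cf κ and κ^{<λ} = κ, then Rb(κ, α) holds for all α < λ⁺ (Zhang [14, §3]). This persists under forcings with a covering property that implies the λ-chain condition.
- For singular κ of cofinality λ, Rb(κ, λ⁺+1) always fails, and Rb(κ, λ⁺) fails under □_κ [14]. Garti and Zhang [10] showed from large cardinals that Rb(ℵ_ω, ω₁) is consistent.
- In ZFC, Rb(κ, α) holds for countable α [14]. The Erdős–Rado theorem and Galvin's dual colouring give (2^θ)⁺ →^poly (θ⁺)²_{θ‑bdd}.
- It is consistent that ω₂ ↛^poly (ω₁)²_{2‑bdd} (Abraham and Cummings [1]), also with large continuum [7, 14]. The recent stationary and closed rainbow theorems at ω₂, due to Garti and Zhang [10] and Jakob and Zhang [11], are consistency results from large cardinals.
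- If κ is a singular strong limit cardinal and θ < κ, then κ →^poly (κ)²_{θ‑bdd} [14, §2].

To my knowledge, no earlier ZFC theorem gave even an uncountable rainbow set on a fixed aleph, such as ω₃, regardless of the size of the continuum.

### New results

**Theorem A.** If κ is regular and uncountable, then Rb(κ, α) holds for every α < κ. In particular, for every infinite θ,

$$\theta^{++}\to^{\rm poly}(\alpha)^2_{\theta\text{-bdd}}\qquad\text{for all }\alpha<\theta^+.$$

For example, ω₃ →^poly (α)²_{ω₁‑bdd} for all α < ω₂.

Now let κ be singular of uncountable cofinality λ. Call a set 𝔟 of at most λ regular cardinals in the interval (λ, κ) *low* if max pcf 𝔟 < κ. Equivalently, ∏𝔟 has cofinality less than κ under pointwise domination [3]. Subsets of low sets are low. Consider the following statement.

> **Low(κ):** there is an increasing sequence ⟨θ_j : j < λ⟩ of regular cardinals, cofinal in κ, all of whose proper initial segments are low.

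**Theorem B.** Let κ be singular of uncountable cofinality λ. Then Rb(κ, α) holds in each of the following cases.

1. α < μ⁺ for some infinite regular μ with μ^{+4} ≤ λ. This covers every α < λ if λ is weakly inaccessible.
2. Low(κ) holds and α < λ.
3. Low(κ) holds, 2^{<λ} < κ, and α < λ⁺.

In each case the relation persists in all λ-c.c. forcing extensions.

**Theorem C.** Assume GCH. Let μ be an infinite regular cardinal, let λ = μ⁺, and let χ > λ be regular. There is a cofinality-preserving forcing extension in which, for every cardinal κ < χ of cofinality λ,

$$\mathrm{Rb}(\kappa,\alpha)\iff\alpha<\lambda .$$

In this extension Low(κ) holds for all such singular κ.

In particular, it is consistent that ℵ_{ω₁+1} ↛^poly (ω₁)²_{<ℵ_{ω₁}‑bdd}. So the conclusion of Zhang's theorem is not provable in ZFC. Moreover, the ranges in Theorems A and B(2) are optimal when cf κ is the successor of a regular cardinal.

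**Theorem D.** If κ is singular of countable cofinality and θ < κ, then κ →^poly (κ)²_{θ‑bdd}.

### The hypothesis Low(κ)

Low(κ) places no bound on the continuum.

- It is preserved by θ-c.c. forcing for regular θ < κ. After discarding the θ_j ≤ θ, every new function in the relevant products is dominated by an old one.
- It holds if 0^# does not exist. Take any sequence with θ₀ > λ. By Jensen's covering lemma, each f ∈ ∏_{i<j} θ_i is bounded by i ↦ sup(y ∩ θ_i) for some constructible y ⊆ θ_j of size at most λ. There are at most θ_j⁺ such y.

Zhang's hypothesis κ^{<λ} = κ implies θ^{<λ} < κ for all θ < κ, by König's theorem applied to the individual powers and to their supremum if it is attained, except possibly when the powers θ^σ (σ < λ) increase to κ without reaching it. In every case it implies Low(κ) and 2^{<λ} ≤ κ. The proof of B(3) below is given under the weaker assumption 2^{<λ} ≤ κ, so it includes Zhang's theorem in full.

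The improvement is strict. Start with GCH and a supercompact θ, and let κ = θ^{+ω₁}. Perform the Laver preparation, add κ⁺ Cohen subsets of θ, and apply Prikry forcing at θ. This forcing is θ⁺-c.c., so Low(κ) holds in the extension, where 2^ω < κ < κ^ω.

I do not know whether Low(κ) can be omitted from B(2) and B(3).

### Quoted results

Besides textbook facts, we use four theorems of Shelah. Theorems A and D need only (S1).

**(S1)** ([13]; see [8, §3].) Let ν and λ be infinite regular cardinals with ν⁺ < λ. There are bounded sets b_j ⊆ λ (j < λ) and a stationary set S ⊆ {δ < λ : cf δ = ν} with the following property. Each δ ∈ S has a cofinal subset A_δ of order type ν whose proper initial segments all lie in {b_j : j < δ}.

**(S2)** (Club guessing [12, Ch. III].) Let μ be infinite regular and ν = μ⁺⁺. There is a family 𝒞 of ν subsets of ν, each of order type μ, such that every club of ν contains a member of 𝒞.

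**(S3)** ([12, Ch. II], [3].) If σ is singular of uncountable cofinality, there is a club C ⊆ σ of cardinals with |C| = cf σ < min C and max pcf{θ⁺ : θ ∈ C} = σ⁺.

**(S4)** ([12, Ch. II, §3], [3, §5].) Let 𝔞 be an infinite set of regular cardinals and 𝔅 a family of nonempty subsets of 𝔞. Suppose τ = (|𝔞|+|𝔅|)⁺ < min 𝔞. Then there is 𝓕 ⊆ ∏𝔞, cofinal under pointwise domination, such that |{f↾𝔟 : f ∈ 𝓕}| ≤ max pcf 𝔟 for every 𝔟 ∈ 𝔅.

To read (S4) off from [3, §5], fix minimally obedient universal sequences for each 𝔟 ∈ 𝔅 and each member of pcf 𝔟. Let 𝓕 consist of the characteristic functions of the τ-presentable models containing these data. On each 𝔟, such a function is the pointwise maximum of finitely many terms of the fixed sequences.

## 2. An approximation lemma

A *graph* is a set of unordered pairs. For a graph R, let R[a] be the set of neighbours of a, and let R[A] = ⋃_{a∈A} R[a]. A graph is *κ-small* if all its degrees are less than κ. A union of fewer than cf κ many κ-small graphs is κ-small.

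A *system* on a set S of ordinals is a sequence ⟨E_γ : γ ∈ S⟩ with E_γ ⊆ [S∩γ]². A set X ⊆ S is *free* if E_γ ∩ [X]² = ∅ for all γ ∈ X. Let **Fr(κ, α)** say that every system of κ-small graphs on κ⁺ has a free set of order type α.

The following reduction is standard; compare [2, 14].

**Lemma 2.1.** Let θ < χ be infinite cardinals and let c be a θ-bounded colouring of [χ]². There is S ⊆ χ of order type χ such that pairs from S with the same colour have the same maximum.

*Proof.* For ξ < χ, let γ_ξ be the least ordinal that is above all earlier γ_ζ and belongs to no pair coloured like a pair of earlier ones. The second requirement excludes at most |ξ|+θ ordinals. By induction, γ_ξ < (|ξ|+θ)⁺ ≤ χ. Take S = {γ_ξ : ξ < χ}. ∎

On this set S put E_γ = {{a,b} ∈ [S∩γ]² : c(a,γ) = c(b,γ)}. Free sets for this system are rainbow. Hence **Fr(κ, α) implies Rb(κ, α)**.

Moreover, **Fr(κ, α) is preserved by cf(κ)-c.c. forcing**. Given a name for a system of κ-small graphs, let E*_γ consist of the pairs that some condition forces into Ė_γ. Fix a and γ. By the chain condition, a single θ < κ is forced to bound |Ė_γ[a]|. Each term of a name for an enumeration of Ė_γ[a] has fewer than cf κ possible values. So E*_γ is κ-small, and a free set for the graphs E*_γ is forced to be free.

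The earlier proofs reflect the exact behaviour of one large ordinal γ on a small set u. They need cardinal arithmetic to count the possible behaviours. We use instead the following lemma, which reflects only an upper bound for that behaviour. Its stabilisation argument is in the spirit of Shelah's proofs of club guessing.

Given graphs ⟨E_γ : γ ∈ T⟩, a set u and a graph R, put

$$W(u,R)=\{\gamma\in T: E_\gamma\cap[u]^2\subseteq R\}.$$

**Lemma 2.2.** Suppose |T| = χ is regular and ν < χ is an infinite cardinal. Let 𝒰 be a family of fewer than χ sets, each of size less than ν. Then there is a union R of at most ν of the graphs E_γ such that |W(u,R)| = χ for every u ∈ 𝒰.

*Proof.* Choose γ_ξ ∈ T by recursion on ξ < ν. Put R_ξ = ⋃_{ζ<ξ} E_{γ_ζ}. Take γ_ξ outside all those sets W(u,R_ξ), u ∈ 𝒰, that have size less than χ. This is possible because χ is regular. Let R = ⋃_{ξ<ν} E_{γ_ξ}.

Fix u ∈ 𝒰. The sets R_ξ ∩ [u]² increase with ξ, and |[u]²| < ν. So R_{ξ+1} ∩ [u]² = R_ξ ∩ [u]² for some ξ < ν. This says that γ_ξ ∈ W(u,R_ξ). By the choice of γ_ξ, the set W(u,R_ξ) has size χ, and it is contained in W(u,R). ∎

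## 3. Frames give free sets

Let μ be an infinite cardinal. A *timed order of length μ* is a strict partial order (P,≺) with a strictly increasing map t : P → μ. A *thread* is a ≺-increasing sequence ⟨x_i : i < μ⟩ with t(x_i) = i.

A **(κ,μ)-frame** is a timed order P of length μ and size at most κ such that, for every F : P×P → [P]^{<κ}, some thread satisfies

$$x_k\notin F(x_i,x_j)\qquad\text{for all } i,j<k<\mu. \tag{1}$$

Here i = j is allowed. The frame is *narrow* if there is a cardinal ν with μ ≤ ν < cf κ such that every element has fewer than ν predecessors. It is *tree-like* if the predecessors of each element are linearly ordered.

**Proposition 3.1.** If there is a narrow or a tree-like (κ,μ)-frame, then Fr(κ, α) holds for all α < μ⁺.

*Proof.* Fix a system of κ-small graphs on κ⁺. We may assume |α| = μ. As in [2, 14], we enumerate the positions of the desired set in order type μ. Fix a bijection π : μ → α and put pos(x) = π(t(x)).

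By recursion on ρ < α, we choose distinct ordinals a_x < κ⁺ for the x with pos(x) = ρ. They are chosen above all the ordinals from earlier stages. At stage ρ, the sets

$$U_x=\{a_y: y\prec x,\ \mathrm{pos}(y)<\rho\}\qquad(\mathrm{pos}(x)=\rho)$$

are already defined. We also construct a κ-small graph R.

*Narrow case.* Apply Lemma 2.2 to these sets U_x to obtain a graph R_ρ, and choose a_x ∈ W(U_x,R_ρ). At the end let R = ⋃_{ρ<α} R_ρ. This is a union of at most ν < cf κ of the graphs E_γ, so it is κ-small. For every x,

$$E_{a_x}\cap[U_x]^2\subseteq R. \tag{2}$$

*Tree-like case.* Choose a_x ∈ W(U_x,∅) if this set has size κ⁺, and with no such requirement otherwise. At the end take γ* outside all the sets W(U_x,∅) of size at most κ, and let R = E_{γ*}. If U_x is R-independent, then γ* ∈ W(U_x,∅), so that set has size κ⁺. Therefore

$$R\cap[U_x]^2=\emptyset\ \Longrightarrow\ E_{a_x}\cap[U_x]^2=\emptyset. \tag{3}$$

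In both cases define

$$F(y,z)=\{x\in P: a_x\in R[a_y]\cup E_{a_z}[a_y]\}.$$

These sets have size less than κ. Take a thread satisfying (1), and put β_i = a_{x_i} and X = {β_i : i < μ}. Since β_i < β_j exactly when π(i) < π(j), the set X has order type α. By (1), X is R-independent.

Suppose that {β_i,β_j} ∈ E_{β_k} with i < j. Then β_i, β_j < β_k, so k ≠ j. If k < j, then x_j ∈ F(x_i,x_k), contrary to (1). Thus i, j < k, and so β_i, β_j ∈ U_{x_k}.

In the narrow case, (2) gives {β_i,β_j} ∈ R, a contradiction. In the tree-like case, the predecessors of x_k have distinct times, so they are exactly the x_l with l < k. Hence U_{x_k} ⊆ X is R-independent, and (3) gives a contradiction. So X is free. ∎

## 4. Regular cardinals

Let λ be regular and uncountable. A **(λ,μ)-scaffold** is a timed order Q of length μ with a map h : Q → λ such that, for every G : Q×Q → λ, some thread satisfies

$$h(x_k)>G(x_i,x_j)\qquad\text{for all } i,j<k<\mu. \tag{4}$$

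It is *narrow* if |Q| ≤ λ and, for some cardinal ν with μ ≤ ν < λ, every element has fewer than ν predecessors.

**Remark 4.1.** Time may be ignored when constructing narrow scaffolds. Suppose Q is merely a partial order satisfying the size requirements, and (4) can always be met by some increasing μ-sequence. Order Q×μ by declaring (y,i) ≺ (x,j) when y ≺ x and i < j. Put t(x,i) = i and h(x,i) = h(x). Given G on Q×μ, take suprema over the time coordinates and apply (4) in Q. This shows that Q×μ is a narrow scaffold.

**Lemma 4.2.** For every infinite cardinal μ < λ there is a narrow (λ,μ)-scaffold.

*Proof.* We use Remark 4.1 throughout.

*Case 1: μ is regular and μ⁺ < λ.* Apply (S1) with ν = μ. Let Q consist of the b_j that have a maximum and have order type less than μ. Order Q by proper end-extension, and let h = max.

Given G, choose δ ∈ S such that G(b_i,b_j) < δ whenever i, j < δ and b_i, b_j ∈ Q. Since cf δ = μ, we can recursively choose longer and longer initial segments of A_δ satisfying (4).

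*Case 2: μ is regular and λ = μ⁺.* There is a ⊆-cofinal family of size λ in [λ]^{<μ}. To get one, fix a bijection from μ onto each β ∈ [μ,λ), and take the images of the ordinals below μ. List this family as ⟨w_j : j < λ⟩, with each member occurring unboundedly often. Define

$$v_j=\bigcup_{i\in w_j\cap j}(v_i\cup\{i\}).$$

By induction, |v_j| < μ, and i ∈ v_j implies v_i ⊆ v_j. Let Q = λ, let i ≺ j mean i ∈ v_j, and let h be the identity. Every subset of Q of size less than μ has arbitrarily large ≺-upper bounds. So (4) can be met by recursion.

*Case 3: μ is singular.* If μ⁺ < λ, use the order already constructed for μ⁺. Assume therefore that λ = μ⁺. Let τ = cf μ, and let ⟨μ_ξ : ξ < τ⟩ be an increasing sequence of regular cardinals above τ, cofinal in μ.

Case 1 gives an order ≺_ξ for each μ_ξ. It has size λ, because its map h is unbounded, so we may take its underlying set to be λ.

For g : λ → λ with g(i) ≥ i, call a sequence of ordinals *g-fast* if each term exceeds g(i) for every earlier term i. For any such g and any β < λ, there is a g-fast ≺_ξ-chain of length μ_ξ above β. To see this, apply (4) to G(x,y) = sup{h(z) : z ≤ max(g(x),β)} and discard the first term.

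We now concatenate such chains, using Shelah's transitive decompositions (see [8, §3]). Write each j < λ as an increasing union ⋃_{ξ<τ} B(j,ξ) with |B(j,ξ)| ≤ μ_ξ. Arrange that B(j,ξ) contains every i < j such that i ≺_ζ j for some ζ ≤ ξ. Define recursively

$$D(j,\xi)=\bigcup_{i\in B(j,\xi)}(D(i,\xi)\cup\{i\}).$$

These sets have size at most μ_ξ and increase with ξ. Also, i ∈ D(j,ξ) implies D(i,ξ) ⊆ D(j,ξ). Hence Q = λ×τ is partially ordered by

$$(i,\zeta)\prec(j,\xi)\iff \zeta\le\xi\ \text{ and }\ i\in D(j,\xi),$$

and every element has fewer than μ predecessors. Put h(j,ξ) = j.

Given G, let g(j) be the maximum of j and sup{G(x,y) : h(x), h(y) ≤ j}. It suffices to find a chain of length μ whose h-values are g-fast. We build it in τ blocks. The ξ-th block has length μ_ξ and comes with an upper bound q_ξ ∈ Q.

At stage ξ, take a g-fast ≺_{ξ+1}-chain of length μ_{ξ+1}. Choose it above g(h(x)) for every x in an earlier block, and above h(q_ζ) for every ζ < ξ. As τ is regular, each j in this chain has some η(j) ∈ [ξ+1,τ) such that q_ζ ≺ (j,η(j)) for all ζ < ξ.

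On a subchain of length μ_{ξ+1}, η(j) has a constant value η. The corresponding pairs (j,η) form a ≺-chain above all earlier blocks. Let its first μ_ξ terms be the new block, and let the next term be q_ξ. The concatenation of the blocks is the required chain. ∎

**Proof of Theorem A.** We may assume α is infinite. Let μ = |α|. A narrow (κ,μ)-scaffold is a narrow (κ,μ)-frame: given F, apply (4) to G(x,y) = sup h[F(x,y)]. So Lemma 4.2 and Proposition 3.1 give Fr(κ, α), and hence Rb(κ, α). ∎

## 5. Successors of singular cardinals

In this section κ is singular and λ = cf κ > ω.

**Lemma 5.1.** Let Q be a (λ,μ)-scaffold with |Q| < κ. Let ⟨θ_j : j < λ⟩ be an increasing sequence of regular cardinals cofinal in κ, with θ₀ > (|Q|+λ)⁺. Suppose that 𝔟_x = {θ_{h(y)} : y ⪯ x} is low for every x ∈ Q. Then there is a (κ,μ)-frame, which is narrow if Q is narrow.

*Proof.* Apply (S4) to 𝔞 = {θ_j : j < λ} and the sets 𝔟_x, obtaining 𝓕. Put

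$$P_x=\{(x,f{\restriction}\mathfrak b_x): f\in\mathcal F\},\qquad P=\bigcup_{x\in Q}P_x .$$

Then |P_x| < κ and |P| ≤ κ. Let (y,e′) ≺ (x,e) mean that y ≺ x and e′ ⊆ e, and put t(x,e) = t(x). The element (x,e) has exactly one predecessor in P_y for each y ≺ x, and no others. So narrowness is inherited.

Let F : P×P → [P]^{<κ}. For j < λ define

$$Z_j=\bigcup\{P_y:|P_y|<\theta_j\},\qquad Y_j=\bigcup\{F(p,q):p,q\in Z_j,\ |F(p,q)|<\theta_j\}.$$

Both sets have size less than θ_j, since θ_j is regular and exceeds |Q|. Choose f ∈ 𝓕 such that f(θ_j) > e(θ_j) whenever (x,e) ∈ Y_j and h(x) = j. Put p_x = (x, f↾𝔟_x). Then p_x ∉ Y_{h(x)} for every x.

Let G(y,z) be the least j such that θ_j exceeds |P_y|, |P_z| and |F(p_y,p_z)|. If h(x) > G(y,z), then F(p_y,p_z) ⊆ Y_{h(x)}, so p_x ∉ F(p_y,p_z). Thus a thread ⟨x_i⟩ of Q satisfying (4) gives a thread ⟨p_{x_i}⟩ of P satisfying (1). ∎

In each part of Theorem B we prove Fr(κ, α). The statement about λ-c.c. extensions then follows from §2.

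**Proof of B(2).** We may assume μ = |α| is infinite. Take a narrow (λ,μ)-scaffold from Lemma 4.2. Take a sequence witnessing Low(κ), and discard an initial segment so that θ₀ > λ⁺. Each 𝔟_x has size less than λ, so it lies in a proper initial segment of the sequence and is low. Apply Lemma 5.1 and Proposition 3.1. ∎

**Proof of B(3).** We assume only Low(κ) and 2^{<λ} ≤ κ, and we build a tree-like (κ,λ)-frame.

Take ⟨θ_j : j < λ⟩ witnessing Low(κ), with θ₀ > λ⁺. By (S4) there is a cofinal 𝓕 ⊆ ∏_{j<λ} θ_j such that |{f↾j : f ∈ 𝓕}| < κ for every j < λ. Let P consist of the functions f↾x, where f ∈ 𝓕 and x ⊆ λ has a maximum. Order P by proper end-extension, and put t(f↾x) = otp(x ∩ max x). Then P is a tree-like timed order of length λ, and |P| ≤ κ·2^{<λ} = κ.

Write P as an increasing union ⋃_{j<λ} Z_j with |Z_j| < θ_j. Given F : P×P → [P]^{<κ}, put

$$Y_j=\bigcup\{F(p,q):p,q\in Z_j,\ |F(p,q)|<\theta_j\}.$$

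Then |Y_j| < θ_j. Choose f ∈ 𝓕 with f(j) > e(j) for all j < λ and all e ∈ Y_j with j ∈ dom e.

We recursively choose increasing ordinals ε_k < λ, for k < λ, and put p_k = f↾{ε_l : l ≤ k}. Since λ is regular, we can choose ε_k so large that F(p_i,p_j) ⊆ Y_{ε_k} for all i, j < k. By the choice of f, we have p_k ∉ Y_{ε_k}. So ⟨p_k : k < λ⟩ is a thread satisfying (1). Apply Proposition 3.1. ∎

**Proof of B(1).** Let ν = μ⁺⁺, so that ν⁺ < λ. Fix a continuous increasing sequence of cardinals ⟨κ_j : j < λ⟩ cofinal in κ, with κ₀ > λ⁺. Put θ_j = κ_j⁺. Take b_j, S and A_δ from (S1) for ν, and take 𝒞 from (S2).

Suppose b_j has a maximum and has order type less than ν. Let e_j be the increasing enumeration of its closure, and put

$$Q_j=\{e_j[C\cap(\zeta+1)] : C\in\mathcal C,\ \zeta\in C\cap\operatorname{dom}e_j\}.$$

For other j put Q_j = ∅. Thus |Q_j| ≤ ν.

Let Q consist of those x ∈ ⋃_{j<λ} Q_j for which {θ_i : i ∈ x} is low. Order Q by proper end-extension, and let h = max. Then |Q| ≤ λ, every element has fewer than μ predecessors, and every 𝔟_x is low. By Remark 4.1, Lemma 5.1 and Proposition 3.1, it remains to find, for each G : Q×Q → λ, an increasing μ-sequence satisfying (4).

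Choose δ ∈ S such that, for every j < δ, the values of G on (Q∩Q_j)² are bounded below δ. Let e : ν → δ be the increasing enumeration of the closure of A_δ in δ.

For each ζ < ν, the function e↾(ζ+1) is a restriction of some e_j with j < δ. Hence there is g(ζ) < ν such that e(g(ζ)) > G(x,y) for all x, y ∈ Q of the form e[C∩(ζ′+1)], where C ∈ 𝒞, ζ′ ∈ C and ζ′ ≤ ζ.

The map ζ ↦ κ_{e(ζ)} is continuous and cofinal in κ_δ, which is singular of uncountable cofinality ν. By (S3), there is a club D ⊆ ν such that

$$\max\operatorname{pcf}\{\theta_{e(\zeta)}:\zeta\in D\}\le\kappa_\delta^+<\kappa .$$

Shrink D so that its members are closed under g. Choose C ∈ 𝒞 with C ⊆ D, and let ⟨ζ_i : i < μ⟩ be its increasing enumeration. The sets x_i = e[C∩(ζ_i+1)] belong to Q and form an increasing sequence. For i, j < k,

$$h(x_k)=e(\zeta_k)>e\big(g(\zeta_{\max(i,j)})\big)>G(x_i,x_j).\qquad∎$$

## 6. Singular cardinals of countable cofinality

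**Proof of Theorem D.** We may assume θ is infinite. By Lemma 2.1, it suffices to find a free set of size κ for a system on κ whose degrees are all at most θ.

Choose cardinals μ_n cofinal in κ, with θ ≤ μ₀ and χ_n := μ_n^{+4} ≤ μ_{n+1}. Start with A = ∅ and T_n = [μ_n, χ_n). We enlarge A and shrink the sets T_m in ω steps. Before step n the following will hold:

- A is free, has size at most μ_n, and lies below T_n;
- for each m ≥ n, we have |T_m| = χ_m, and A is E_γ-independent for every γ ∈ T_m.

At step n write μ = μ_n. The sets E_γ[A], for γ ∈ T_n, have size at most μ. Hajnal's set mapping theorem [9, §44] says that a set mapping on a set of size χ, with values of size less than a fixed cardinal below χ, has a free set of size χ. So we can shrink T_n, keeping its size, to ensure that b ∉ E_γ[A] for all b, γ ∈ T_n.

By Fr(μ^{+3}, μ⁺⁺), proved in §4, there is a free Y ⊆ T_n of size μ⁺⁺. Then A ∪ Y is free.

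Let 𝒰 be cofinal in [Y]^{≤μ} and of size μ⁺⁺. For each m > n, apply Lemma 2.2 to T_m, with ν = μ⁺ and the family {A∪u : u ∈ 𝒰}. Call the resulting graph R_m. The graph R = ⋃_{m>n} R_m has degrees at most μ⁺. Also A is R-independent, by the second inductive requirement.

Since |Y| = μ⁺⁺, we can recursively choose B ⊆ Y of size μ such that A∪B is R-independent. Take u ∈ 𝒰 with B ⊆ u. Replace each T_m, for m > n, by its subset W(A∪u, R_m). Then replace A by A∪B. The inductive requirements are preserved.

The union of the successive sets A is free and has size κ. ∎

## 7. Sharpness

We now prove Theorem C. Assume GCH, and let μ, λ = μ⁺ and χ be as in its statement.

We add χ unbounded subsets of λ in the manner of Baumgartner's club forcing. The idea of adding many such sets comes from Abraham and Shelah [4] and Asperó [5]. The side conditions are the symmetric systems of Todorcevic and of Asperó and Mota [6]. We include their amalgamation lemma for general μ.

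### Symmetric systems

A *model* is an N ≺ (H(χ),∈) of size μ that contains μ+1 as a subset and is closed under sequences of length less than μ. Its *level* is the ordinal δ_N = N∩λ. Every subset of H(χ) of size at most μ is contained in a model. Elements of N of size at most μ are subsets of N.

There is at most one ∈-isomorphism Ψ_{N,N′} between two models. Between models of the same level, it fixes all ordinals below that level. It also sends each model K ∈ N to the model Ψ_{N,N′}[K], which has the same level as K. Call N and N′ *twins* if they have the same level and Ψ_{N,N′} exists and fixes N∩N′ pointwise.

A *symmetric system* is a set 𝒩 of fewer than μ models such that:

- **(a)** members of the same level are twins;
- **(b)** if N, K ∈ 𝒩 and δ_N < δ_K, then N belongs to some member of 𝒩 of level δ_K;
- **(c)** if N, K, K′ ∈ 𝒩, N ∈ K and δ_K = δ_{K′}, then Ψ_{K,K′}(N) ∈ 𝒩.

These imply:

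> **(†)** If N, K ∈ 𝒩, δ_N < δ_K and x ∈ N∩K, then x belongs to some member of 𝒩∩K of level δ_N.

Indeed, take K′ ∈ 𝒩 of level δ_K with N ∈ K′. The map Ψ_{K′,K} fixes x, so Ψ_{K′,K}(N) works.

**Lemma 7.1.** Let 𝒩 be a symmetric system and M ∈ 𝒩.

1. 𝒩∩M is a symmetric system and belongs to M.
2. If ℳ ∈ M is a symmetric system containing 𝒩∩M, then the following is a symmetric system:

$$\mathcal N^*=\mathcal N\cup\{\Psi_{M,M'}(N):N\in\mathcal M,\ M'\in\mathcal N,\ \delta_{M'}=\delta_M\}.$$

*Proof.* (1) The set belongs to M by closure. Clause (a) is inherited, and (b) follows from (†). Clause (c) holds because Ψ_{K,K′} ∈ M whenever K, K′ ∈ M.

(2) Put δ = δ_M, and let M′, M″ range over the members of 𝒩 of level δ. Each ℳ(M′) := Ψ_{M,M′}[ℳ] is a symmetric system.

We have 𝒩*∩M′ = ℳ(M′). Indeed, if N ∈ 𝒩∩M′, then Ψ_{M′,M}(N) ∈ 𝒩∩M ⊆ ℳ. If N ∈ ℳ(M″)∩M′, then N = Ψ_{M″,M′}(N) ∈ ℳ(M′). It follows that the members of 𝒩* of level below δ are exactly the members of the systems ℳ(M′). The members of level at least δ lie in 𝒩.

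For (a), let K ∈ ℳ(M′) and K′ ∈ ℳ(M″) have the same level. Put K̄ = Ψ_{M′,M″}(K) ∈ ℳ(M″). Then

$$\Psi_{K,K'}=\Psi_{\bar K,K'}\circ(\Psi_{M',M''}{\restriction}K).$$

A point of K∩K′ is fixed by Ψ_{M′,M″}. So it lies in K̄∩K′ and is fixed by Ψ_{K̄,K′} as well. The same factorisation proves (c) when δ_K < δ. Clause (b) for δ_K < δ holds inside the system ℳ(M′) that contains N.

It remains to check (b) and (c) when δ_N < δ ≤ δ_K. For (b), N lies in some M′, and M′ is a subset of a member of 𝒩 of level δ_K. For (c), suppose N ∈ K. There is M′ with N ∈ M′ and either M′ = K or, by (†), M′ ∈ K. Then M″ = Ψ_{K,K′}[M′] belongs to 𝒩, and Ψ_{K,K′}(N) = Ψ_{M′,M″}(N) ∈ ℳ(M″). ∎

### The forcing

Say that a pair (γ,δ) *clashes* with a triple (γ,ε,ε′), with the same first coordinate, if ε < δ ≤ ε′. A condition of ℙ is a triple p = (𝒩_p, A_p, B_p) such that:

- 𝒩_p is a symmetric system;
- A_p ⊆ ⋃_{N∈𝒩_p} (N∩χ)×{δ_N};
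- B_p is a set of fewer than μ triples (γ,ε,ε′) with γ < χ and ε < ε′ < λ;
- no member of A_p clashes with a member of B_p.

The order is coordinatewise reverse inclusion. Note that ℙ ⊆ H(χ). Descending sequences of length less than μ have their coordinatewise unions as lower bounds.

If M is a model and p ∈ M, then

$$p^M=\big(\mathcal N_p\cup\{M\},\ A_p\cup((M\cap\chi)\times\{\delta_M\}),\ B_p\big)$$

is a condition extending p.

**Lemma 7.2.** Suppose p ∈ M and q ≤ p^M. There is q̄ ∈ ℙ∩M with q̄ ≤ p and the following property. Every r ∈ ℙ∩M with r ≤ q̄ has a common extension s with q such that A_s = A_q ∪ A_r.

*Proof.* Let Ā consist of all pairs (γ,δ_N), with N ∈ 𝒩_q∩M and γ ∈ N∩χ, that clash with no member of B_q∩M. Put q̄ = (𝒩_q∩M, Ā, B_q∩M). This is a condition. It belongs to M, because Ā is definable from the other two coordinates, which are in M. By (†), A_q∩M ⊆ Ā. In particular, q̄ ≤ p.

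Given r, form 𝒩* from 𝒩_q and ℳ = 𝒩_r as in Lemma 7.1. Put s = (𝒩*, A_q∪A_r, B_q∪B_r). We must rule out two kinds of clash.

Suppose (γ,δ) ∈ A_q clashes with a triple in B_r ⊆ M. Then γ ∈ M and δ < δ_M. So (γ,δ) ∈ A_q∩M ⊆ A_r, which is impossible.

Suppose (γ,δ) ∈ A_r clashes with (γ,ε,ε′) ∈ B_q. Then γ ∈ M and ε < δ < δ_M. Since (γ,δ_M) ∈ A_q, we must have ε′ < δ_M. So the triple lies in B_q∩M ⊆ B_r, which is also impossible. ∎

**Lemma 7.3.** ℙ is λ⁺-c.c. and preserves all cofinalities.

*Proof.* Given λ⁺ conditions, put each inside a model. Since λ^μ = λ, we may assume that the models form a Δ-system. Expand each model by constants for its condition and for the elements of the root. There are only 2^μ = λ isomorphism types and levels. So two of the conditions, p ∈ M and p′ ∈ M′, lie in twins with Ψ_{M,M′}(p) = p′.

Lemma 7.1(2), applied to {M,M′} and ℳ = 𝒩_p, shows that 𝒩_p ∪ 𝒩_{p′} ∪ {M,M′} is a symmetric system. If (γ,δ) ∈ A_p and (γ,ε,ε′) ∈ B_{p′}, then γ ∈ M∩M′. So Ψ_{M,M′} fixes (γ,δ), which therefore lies in A_{p′}, and there is no clash. The other direction is symmetric. Hence p and p′ are compatible.

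Regular cardinals up to μ are preserved by closure, and those above λ by the chain condition. To handle λ, suppose p forces ḟ : μ → λ. Take M* ≺ H(Θ), for large regular Θ, containing p, ℙ, χ and ḟ, such that M = M*∩H(χ) is a model. For any q ≤ p^M and i < μ, some r ≤ q̄ in M decides ḟ(i). The decided value lies below δ_M, and r is compatible with q. Thus p^M forces that ḟ is bounded by δ_M. ∎

### The colouring

For a generic filter H and γ < χ, put

$$D_\gamma=\{\delta:(\gamma,\delta)\in A_p\text{ for some }p\in H\}.$$

The conditions p^M show that D_γ is unbounded in λ. A condition p with (γ,ε,ε′) ∈ B_p forces D_γ ∩ (ε,ε′] = ∅.

Let κ < χ have cofinality λ. In the ground model, fix maps d_γ : γ → λ, for γ < κ⁺, such that |{a < γ : d_γ(a) < j}| < κ for every j < λ. In the extension define

$$c(a,\gamma)=\big(\gamma,\ \min(D_\gamma\setminus(d_\gamma(a)+1))\big)\qquad(a<\gamma<\kappa^+).$$

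If c(a,γ) = (γ,δ), then d_γ(a) < δ. So c is <κ-bounded.

Suppose p forces that ⟨ẋ_i : i < λ⟩ is an increasing enumeration of a rainbow set. Take M* and M as in the last proof, with p and this sequence of names in M*. Since λ is preserved and |M| = μ, there are q ≤ p^M, i* ∈ [μ,λ) and γ ∉ M such that q forces ẋ_{i*} = γ.

Using elementarity and the closure of M and ℙ, choose a descending sequence ⟨r_i : i < μ⟩ of members of ℙ∩M below q̄, where r_i decides ẋ_i, say as a_i. The a_i are distinct. They are all below γ, because each r_i is compatible with q.

The set Z = {δ : (γ,δ) ∈ A_q} has size less than μ, so it has fewer than μ initial segments. Hence there are distinct i, j < μ such that

$$\varepsilon:=d_\gamma(a_i)\le\varepsilon':=d_\gamma(a_j)\qquad\text{and}\qquad Z\cap(\varepsilon,\varepsilon']=\emptyset .$$

Let r = r_{max(i,j)}, and let s extend q and r as in Lemma 7.2. Since γ ∉ M, no pair in A_r has first coordinate γ. So, if ε < ε′, we may add (γ,ε,ε′) to B_s and still have a condition. If ε = ε′, leave s unchanged.

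The resulting condition forces that a_i, a_j and γ lie in the rainbow set and that c(a_i,γ) = c(a_j,γ). This contradiction shows that Rb(κ, λ) fails in the extension.

If κ is singular, then Low(κ) holds in the ground model by GCH, and the λ⁺-c.c. forcing ℙ preserves it. So Theorems A and B(2), applied in the extension, give Rb(κ, α) for all α < λ. This proves Theorem C. ∎

## References

1. U. Abraham and J. Cummings, *More results in polychromatic Ramsey theory*, Cent. Eur. J. Math. 10 (2012).
2. U. Abraham, J. Cummings and C. Smyth, *Some results in polychromatic Ramsey theory*, J. Symbolic Logic 72 (2007).
3. U. Abraham and M. Magidor, *Cardinal arithmetic*, in Handbook of Set Theory, Springer, 2010.
4. U. Abraham and S. Shelah, *On the intersection of closed unbounded sets*, J. Symbolic Logic 51 (1986).
5. D. Asperó, *Adding many Baumgartner clubs*, Arch. Math. Logic 56 (2017).
6. D. Asperó and M. A. Mota, *Forcing consequences of PFA together with the continuum large*, Trans. Amer. Math. Soc. 367 (2015).
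7. D. Asperó and M. A. Mota, *Separating club-guessing principles in the presence of fat forcing axioms*, Ann. Pure Appl. Logic 167 (2016).
8. T. Eisworth, *Successors of singular cardinals*, in Handbook of Set Theory, Springer, 2010.
9. P. Erdős, A. Hajnal, A. Máté and R. Rado, *Combinatorial Set Theory: Partition Relations for Cardinals*, North-Holland, 1984.
10. S. Garti and J. Zhang, *Stationary and closed rainbow subsets*, arXiv:2007.05935.
11. H. Jakob and J. Zhang, *A topological rainbow Ramsey theorem*, arXiv:2605.03828.
12. S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, 1994.
13. S. Shelah, *Advances in cardinal arithmetic*, in Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993.
14. J. Zhang, *Some remarks on uncountable rainbow Ramsey theory*, arXiv:1809.00649.
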